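\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Divergence sets for Fourier localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, up to a logarithmic factor, the Borel sets on which localisation can fail for spherical Fourier integrals in $\R^d$. The criterion is a Frostman-type condition, and it determines the critical Sobolev exponent of every Borel set. Some loss is unavoidable: there is a $G_\delta$ set which is not a divergence set, although all of its compact subsets are tube-null. In particular, the mass distribution principle for tubes has no converse for Borel sets. We also show that the least dimension of a set which is not a divergence set is $d-1$, and we prove a Frostman lemma for tube dimension.
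\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $B$ be the open unit ball of $\R^d$, and write $e(t)=e^{2\pi it}$. The spherical partial integrals of $f\in L^2(\R^d)$ are the continuous functions
\[
S_Rf(x)=\int_{|\xi|<R}\widehat f(\xi)\,e(x\cdot\xi)\,d\xi .
\]
Given $s\ge0$, we call $E\subset B$ an \emph{$s$-divergence set} if there is $f$ in the Sobolev space $H^s(\R^d)$ which vanishes on $B$ and for which $S_Rf(x)$ has no limit as $R\to\infty$ at any $x\in E$. When $s=0$ we speak simply of a \emph{divergence set}.

Carbery and Soria \cite{CS88} proved that divergence sets are Lebesgue null, and began their finer study in \cite{CS97}. The main source of examples is a covering property. A \emph{tube} $T$ of width $w(T)$ is the $w(T)$-neighbourhood of a line. A set is \emph{tube-null} if it has countable covers by tubes with $\sum_iw(T_i)^{d-1}$ arbitrarily small. Carbery, Soria and Vargas \cite[Theorem 4]{CSV} showed that tube-null subsets of $B$ are divergence sets. Sets of $\sigma$-finite $\cH^{d-1}$ measure are tube-null \cite[Proposition 8]{CSV}, and so is the Koch curve \cite{Harangi}. Py\"or\"al\"a, Shmerkin, Suomala and Wu \cite{PSSW} proved the same for all proper closed $\times N$-invariant sets, such as the Sierpi\'nski carpet; see also \cite{ORegan}. The problem behind this line of work, recalled in \cite{PSSW}, is to characterize the divergence sets.

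In the opposite direction one argues with measures. A set carrying a non-zero measure with $\mu(T)\lesssim w(T)^{d-1}$ for all tubes is not tube-null. We refer to this as the mass distribution principle for tubes. To show that a set is not a divergence set one uses a stronger condition. By a \emph{wave of frequency $R$} we mean a function
\begin{equation}\label{eq:wave}
u(x)=\int g(\xi)\,e(x\cdot\xi)\,d\sigma_R(\xi),\qquad \|u\|^2:=\int|g|^2\,d\sigma_R<\infty,
\end{equation}
where $\sigma_R$ is the (unnormalized) surface measure on $\{|\xi|=R\}$. For a finite measure $\mu$, put
\[
\cN_R(\mu)=\sup\Big\{\int|u|^2\,d\mu:\ u\text{ is a wave of frequency }R,\ \|u\|\le1\Big\}.
\]
If $\cN_R(\mu)$ is bounded, then localisation holds $\mu$-almost everywhere, see \cite{CS88,CSV}. The Mizohata--Takeuchi conjecture predicted that $\cN_R(\mu)$ is controlled by the mass of tubes. This is true for radial measures \cite{BRV,CSV}. In general it is false \cite{Cairo}, even up to small powers of $R$ \cite{CGKOZZ}, so tube estimates cannot be substituted for $\cN_R$.

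Our main result is a converse: \emph{every} Borel set which is not a divergence set carries a measure of almost this kind. We write $\cP(E)$ for the probability measures supported on compact subsets of $E$.

\begin{theorem}\label{thm:main}
Let $E\subset B$ be a Borel (or analytic) set and let $s\ge0$.
\begin{enumerate}
\item[(a)] If some $\mu\in\cP(E)$ satisfies $\cN_R(\mu)\lesssim R^{2s}$ for $R\ge2$, then $E$ is not an $s$-divergence set.
\item[(b)] If $E$ is not an $s$-divergence set, then some $\mu\in\cP(E)$ satisfies $\cN_R(\mu)\lesssim R^{2s}(\log R)^7$ for $R\ge2$.
\end{enumerate}
\end{theorem}

Part (a) is the argument of Carbery and Soria, and the new statement is (b). Equivalences between localisation estimates and extension estimates for a \emph{given} measure were established in \cite{CSV}. In (b) no measure is given, and one has to produce a single function whose partial integrals diverge at every point of $E$.

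\begin{corollary}\label{cor:critical}
For every non-empty Borel set $E\subset B$,
\[
\sup\{s\ge0: E\text{ is an $s$-divergence set}\}
=\frac12\inf_{\mu\in\cP(E)}\limsup_{R\to\infty}\frac{\log(1+\cN_R(\mu))}{\log R},
\]
where the supremum of the empty set is $0$.
\end{corollary}

Indeed, (a) gives the inequality $\le$ and (b) gives $\ge$. We have not tried to optimize the power of the logarithm in (b). It is natural to hope that the loss can be removed altogether, since for Hausdorff measures and the classical capacities the exceptional Borel sets are exactly those that carry no suitable measure. Our second result shows that this is impossible.

\begin{theorem}\label{thm:borel}
There is a $G_\delta$ set $E\subset B$ which is not a divergence set, and hence is not tube-null, but all of whose compact subsets are tube-null.
\end{theorem}

\begin{corollary}\label{cor:nomeasure}
There is a $G_\delta$ set which is not tube-null and carries no non-zero measure with $\mu(T)\lesssim w(T)^{d-1}$. Among the Borel subsets of $B$, neither the tube-null sets nor the divergence sets are the common null sets of a family of finite Borel measures, or the null sets of a Choquet capacity.
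\end{corollary}

The corollary follows because finite Borel measures and Choquet capacities are inner regular on Borel sets.

Our third result concerns the size of sets which are not divergence sets. By the results quoted above, their dimension is at least $d-1$. The smallest examples we know of in the literature are the rotation invariant sets of \cite{CSV}, of any dimension larger than $d-\frac12$. Motivated by localisation, Shmerkin and Suomala \cite{SS} constructed random sets of dimension $d-1$ which are not tube-null. We show that localisation does hold on their sets.

\begin{theorem}\label{thm:dim}
Let $h$ be a gauge function with $h(2t)\le2^dh(t)$ and
\begin{equation}\label{eq:gauge}
\int_0^1t^{-1}\sqrt{t^{1-d}\,|\log t|\,h(t)}\,dt<\infty .
\end{equation}
There is a compact set $A\subset[0,1]^d$ with $0<\cH^h(A)<\infty$ such that, for every $f\in L^2(\R^d)$, we have $S_Rf(x)\to0$ for $\cH^h$-almost every $x\in A\setminus\spt f$. In particular, the least Hausdorff dimension of a subset of $B$ which is not a divergence set is $d-1$.
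\end{theorem}

For the last claim, take $h(t)=t^{d-1}|\log t|^{-4}$ near $0$ and move $A$ into $B$ by a homothety. At a single scale, and with a loss of $R^\varepsilon$, extension estimates for random weights were obtained by Mulherkar \cite{Mulherkar}.

We should say what is not proved here. The criterion in Theorem \ref{thm:main} is analytic rather than geometric. We do not know whether the logarithm is needed when $E$ is compact. We also say nothing about almost everywhere convergence on the support of $f$.

Let us outline the proofs. Suppose that $E$ carries no measure as in Theorem \ref{thm:main}(b). By duality, each compact subset of $E$ then has a cheap \emph{fractional cover}, that is, a family of waves with $\sum|u_i|^2\ge1$ on the subset. To pass from compact subsets to $E$ we measure the cost in $\ell^2$ across dyadic scales. This turns the cost into a Choquet capacity. We then round the fractional cover at random, so that at each point a single term is large, and we place these terms on disjoint thin annuli. Finally, a function vanishing on $B$ can have an arbitrary Fourier transform on these annuli.

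For Theorem \ref{thm:borel} we exploit the fact that the true cost is of $\ell^1$ type. The set is defined by infinitely many conditions, each saying that a point eventually stays in a certain sequence of thin families of slabs. On a compact subset each condition takes effect by a fixed time, and this gives a cheap cover. A given $f$, on the other hand, has almost no energy in the directions of the late slabs. So we can choose a measure on $E$, depending on $f$, for which the conditions take effect too late for $f$ to notice them.

For Theorem \ref{thm:dim} we fix the frequency $R$. At scales above $R^{-1/2}$ waves travel along tubes, and the estimate of \cite{SS} applies. At the remaining scales we use matrix concentration.

Section \ref{sec:prel} collects notation and known tools. Section \ref{sec:dich} contains the capacity argument, and Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Theorems \ref{thm:borel} and \ref{thm:dim} are proved in Sections \ref{sec:borel} and \ref{sec:dim}, which depend only on Section \ref{sec:prel}. In Section \ref{sec:rems} we give applications to tube dimension and to the Sierpi\'nski carpet.

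\section{Preliminaries}\label{sec:prel}

We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $d$, $s$ and other fixed data, but never on a frequency, a scale or a tube. The \emph{spectrum} of a function is the support of its Fourier transform. For an interval $I\subset(0,\infty)$, let
\[
\Omega(I)=\{\xi\in\R^d:|\xi|\in I\}.
\]
We often use Schur's test: if all row and column integrals of the modulus of a kernel are at most $M$, then it defines an operator of norm at most $M$ on $L^2$. Since $\sigma_R(B(y,r))\lesssim r^{d-1}$ uniformly in $R$, $y$ and $r$, every Schwartz function $\Phi$ satisfies
\begin{equation}\label{eq:schur}
\sup_{R,y}\int_{|\xi-y|\ge L}|\Phi(\xi-y)|\,d\sigma_R(\xi)\le\frac{C_\Phi}{1+L}\qquad(L\ge0).
\end{equation}

Given $f\in L^2(\R^d)$, let $U_\rho f$ be the wave of frequency $\rho$ obtained by taking $g=\widehat f$ in \eqref{eq:wave}. It is defined for almost every $\rho>0$, and $S_Rf=\int_0^RU_\rho f\,d\rho$. The next lemma is the idea behind the localisation principle of \cite{CS88}.

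\begin{lemma}\label{lem:CS}
If $x\notin\spt f$ and $\int_2^\infty|U_\rho f(x)|^2\,d\rho<\infty$, then $S_Rf(x)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\int_0^2|U_\rho f(x)|^2\,d\rho\lesssim\|f\|_2^2$. Choose $0<r<\dist(x,\spt f)$ and an even Schwartz function $\phi$ on $\R$ with $\int\phi=1$ and $\spt\widehat\phi\subset[-r,r]$. Put $m_R=\mathbf 1_{[-R,R]}*\phi$. Then
\[
m_R(|\xi|)=\int_{-r}^r\widehat{m_R}(t)\cos(2\pi t|\xi|)\,dt .
\]
By finite speed of propagation, this is the Fourier transform of an $L^2$ function supported in $\overline B(0,r)$. Hence $\int_0^\infty m_R(\rho)U_\rho f(x)\,d\rho=0$. For $\rho\ge0$ we have $|\mathbf 1_{[0,R]}(\rho)-m_R(\rho)|\lesssim(1+|\rho-R|)^{-2}$. Therefore
\[
|S_Rf(x)|^2\lesssim\int_0^\infty\frac{|U_\rho f(x)|^2}{(1+|\rho-R|)^2}\,d\rho,
\]
which tends to $0$ by dominated convergence.
\end{proof}

A \emph{Choquet capacity} on a compact metric space $X$ is a monotone function $c$ from the subsets of $X$ to $[0,\infty]$ which is continuous along increasing sequences of arbitrary sets and along decreasing sequences of compact sets. Choquet's theorem \cite[Chapter III]{DM} states that, for analytic $E\subset X$,
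\begin{equation}\label{eq:choquet}
c(E)=\sup\{c(K):K\subset E\text{ compact}\}.
\end{equation}

We also need the matrix Bernstein inequality.

\begin{lemma}[{\cite[Theorem 1.4]{Tropp}}]\label{lem:bernstein}
Let $X_i$ be finitely many independent Hermitian $D\times D$ random matrices with $\E X_i=0$ and $\lambda_{\max}(X_i)\le b$. Let $v\ge\|\sum_i\E X_i^2\|$. Then, for $t>0$,
\[
\PP\Big(\lambda_{\max}\Big(\sum_iX_i\Big)\ge t\Big)\le D\exp\Big(-\frac{t^2/2}{v+bt/3}\Big).
\]
\end{lemma}

\section{A dichotomy for analytic sets}\label{sec:dich}

The following proposition plays the role of Frostman's lemma. The use of Mazur's lemma in its proof is borrowed from the theory of $L^p$ moduli and capacities of Fuglede \cite{Fuglede} and Meyers \cite{Meyers}.

\begin{proposition}\label{prop:dich}
Let $X$ be a compact metric space. For each $n\ge1$, let $\cG_n\subset C(X)$ be a compact convex set of non-negative functions with $0\in\cG_n$. For every analytic $E\subset X$, at least one of the following holds.
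\begin{enumerate}
\item[(i)] There is $\mu\in\cP(E)$ with $\sup_n\sup_{\varphi\in\cG_n}\int\varphi\,d\mu<\infty$.
\item[(ii)] There are $\varphi_n\in\cG_n$ with $\sum_n\varphi_n(x)=\infty$ for all $x\in E$.
\end{enumerate}
\end{proposition}

Call a function $G=\sum_nt_n\varphi_n$, with $\varphi_n\in\cG_n$, $t_n\ge0$ and $t=(t_n)\in\ell^2$, a \emph{potential} with coefficients $t$. Potentials are lower semicontinuous and take values in $[0,\infty]$. Since each $\cG_n$ is closed and convex, a countable sum of potentials whose coefficients $t^l$ satisfy $\sum_l\|t^l\|_{\ell^2}<\infty$ is a potential with coefficients $\sum_lt^l$. For $A\subset X$, define
\[
c(A)=\inf\{\|t\|_{\ell^2}:\text{some potential with coefficients $t$ is $\ge1$ on }A\}.
\]

\begin{lemma}\label{lem:capacity}
The function $c$ is a Choquet capacity.
\end{lemma}

We first deduce the proposition.

\begin{proof}[Proof of Proposition \ref{prop:dich}]
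Suppose that $c(E)=0$. For each $l\ge1$, take a potential which is $\ge1$ on $E$ and whose coefficients have norm at most $2^{-l}$. Their sum is a potential $\sum t_n\varphi_n$ which is infinite on $E$ and has $t_n\le1$. As $t_n\varphi_n\in\cG_n$, we get (ii).

Otherwise, \eqref{eq:choquet} gives a compact $K\subset E$ and a number $b$ with $0<b<c(K)$. The finite sums $\sum t_n\varphi_n$ with $\|t\|_{\ell^2}\le b$ form a convex subset of $C(K)$. It is disjoint from the open convex set $\{\psi:\psi>1\text{ on }K\}$. By the Hahn--Banach theorem, there is a non-zero signed measure $\mu$ on $K$ such that $\int G\,d\mu\le\int\psi\,d\mu$ for all such sums $G$ and all $\psi>1$. The right-hand side is bounded below, so $\mu\ge0$. Normalizing $\mu$, we obtain $\int\varphi\,d\mu\le1/b$ for all $n$ and all $\varphi\in\cG_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:capacity}]
Monotonicity is clear. Let compact sets $K_m$ decrease to $K$, and let $G$ be a potential with $G\ge1$ on $K$. For $0<\varepsilon<1$, the open set $\{G>1-\varepsilon\}$ contains some $K_m$. It follows that $c(K_m)\to c(K)$.

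Now let $A_m$ increase to $A$, and suppose that $\lim c(A_m)<a<\infty$. We must show that $c(A)\le a$. Choose potentials $G_m=\sum_nt_n^m\varphi_n^m$ with $G_m\ge1$ on $A_m$ and $\|t^m\|_{\ell^2}\le a$. After passing to a subsequence, $t^m_n\to t_n$ and $\varphi_n^m\to\varphi_n$ uniformly, for each $n$. Then $G=\sum t_n\varphi_n$ is a potential with $\|t\|_{\ell^2}\le a$.

Fix $0<\varepsilon<1$. If the integers $N_m\ge0$ tend to infinity slowly enough, then
\[
G_m\le G+\varepsilon+H_m,\qquad\text{where }H_m=\sum_{n>N_m}t_n^m\varphi_n^m .
\]
The coefficients of $H_m$ tend weakly to $0$ in $\ell^2$. By Mazur's lemma, for each $l\ge1$ there is a finite convex combination $H'_l$ of the $H_m$, $m\ge l$, whose coefficients have norm at most $\varepsilon2^{-l}$. On $A_l$ we have $G+H_m\ge1-\varepsilon$ for all $m\ge l$, and hence $G+H'_l\ge1-\varepsilon$. Thus $G+\sum_lH'_l\ge1-\varepsilon$ on $A$, and $c(A)\le(a+\varepsilon)/(1-\varepsilon)$.
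\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Prescribing the Fourier transform on thin annuli}

We begin by removing the condition that $f$ vanish on $B$. This rests on an uncertainty principle for thin sets, in the spirit of \cite{SVW}.

\begin{lemma}\label{lem:prescribe}
There is $\gamma=\gamma(d,s)\in(0,1/4]$ with the following property. Let $\Omega=\bigcup_{j\ge1}\Omega([j,j+\gamma])$. For every $F\in H^s$ with spectrum in $\Omega$, there is $f\in H^s$ which vanishes on $B$ and satisfies $\widehat f=\widehat F$ on $\Omega$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $B$, and let $P$ be the Fourier multiplier with symbol $\mathbf 1_\Omega$. Equip $H^s$ with the norm $\|(1+|\xi|)^s\widehat f\|_2$. Then $G\mapsto P(\chi PG)$ is unitarily equivalent to an operator on $L^2$ whose kernel is bounded by
\[
\mathbf 1_\Omega(\xi)\,|\widehat\chi(\xi-\eta)|\,(1+|\xi-\eta|)^s\,\mathbf 1_\Omega(\eta).
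\]
The set $\Omega$ meets every unit ball in measure $\lesssim\gamma$. By Schur's test, the operator has norm at most $1/2$ if $\gamma$ is small. A Neumann series now gives $G\in H^s$ with $PG=G$ and $G-P(\chi G)=F$. Take $f=(1-\chi)G$.
\end{proof}

We fix this $\gamma$ for the rest of the section. Next we show that a wave is dominated by functions with spectrum in any prescribed nearby annulus.

\begin{lemma}\label{lem:dominate}
Let $j\ge1$, let $u$ be a wave of frequency $R\in[j,j+1]$, and let $I\subset[j,j+1]$ be an interval with $0<|I|\le1/4$. There are countably many $G_i\in L^2(\R^d)$ with spectrum in $\Omega(I)$ such that
\[
|u|^2\le\sum_i|G_i|^2\ \text{ on }\overline B,\qquad\sum_i\|G_i\|_2^2\lesssim|I|^{-1}\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Write $u(x)=\int_{S^{d-1}}g_0(\omega)e(R\omega\cdot x)\,d\omega$, so that $\|u\|^2=R^{1-d}\int|g_0|^2$. With $r_0$ the centre of $I$, let
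\[
m(t)=\frac1{|I|}\int_Ie(rt)\,dr=e(r_0t)\,\frac{\sin(\pi|I|t)}{\pi|I|t}.
\]
The function $e(Rt)/m(t)$ is holomorphic, and bounded by an absolute constant, on the complex disc $|t|\le2$. Thus $e(Rt)=m(t)\sum_{k\ge0}b_kt^k$ for $|t|\le1$, with $|b_k|\lesssim2^{-k}$.

For a word $\mathtt i\in\{1,\dots,d\}^k$, write $x_{\mathtt i}=x_{i_1}\cdots x_{i_k}$. Then $(\omega\cdot x)^k=\sum_{\mathtt i}\omega_{\mathtt i}x_{\mathtt i}$ and $\sum_{\mathtt i}x_{\mathtt i}^2=|x|^{2k}$. Put
\[
V_{\mathtt i}(x)=\int_{S^{d-1}}g_0(\omega)\,\omega_{\mathtt i}\,m(\omega\cdot x)\,d\omega .
\]
For $|x|\le1$ we have $u(x)=\sum_kb_k\sum_{|\mathtt i|=k}x_{\mathtt i}V_{\mathtt i}(x)$. By Cauchy--Schwarz,
\[
|u(x)|^2\lesssim\sum_k2^{-k}\sum_{|\mathtt i|=k}|V_{\mathtt i}(x)|^2 .
\]
Moreover, $\widehat{V_{\mathtt i}}(r\omega)=|I|^{-1}r^{1-d}\mathbf 1_I(r)g_0(\omega)\omega_{\mathtt i}$. Hence, for each $k$,
\[
\sum_{|\mathtt i|=k}\|V_{\mathtt i}\|_2^2=|I|^{-2}\int_Ir^{1-d}\,dr\int|g_0|^2\lesssim|I|^{-1}\|u\|^2 .
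\]
The functions $C2^{-|\mathtt i|/2}V_{\mathtt i}$ are as required.
\end{proof}

\subsection{Rounding a fractional cover}

A large sum of squares may consist of many small terms, whereas divergence requires one large term. The next lemma is an analogue for waves of the classical comparison between fractional and integral covers \cite{Lovasz}.

\begin{lemma}\label{lem:round}
Let $n$ be large in terms of $d$ and $s$, and let $D\subset\overline B$. Let $u_i$ be finitely many waves with frequencies in $[2^n,2^{n+1})$ such that $\sum_i|u_i|^2\ge1$ on $D$ and $\sum_i\|u_i\|^2\le\tau\le1$. Then there is $F\in L^2$ with spectrum in $\Omega\cap\Omega([2^n,2^{n+1}])$ and $\|F\|_2^2\lesssim n^3\tau$, with the following property. For each $x\in D$ there are an integer $j\in[2^n,2^{n+1})$ and an interval $[a,b]\subset[j,j+\gamma]$ such that
\[
|S_bF(x)-S_aF(x)|\ge1/2 .
\]
\end{lemma}

\begin{proof}
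Let $L=10d^2n$. For each integer $j\in[2^n,2^{n+1})$, divide $[j,j+\gamma]$ into equal intervals $I_{j,1},\dots,I_{j,L}$. For each $l$, apply Lemma \ref{lem:dominate} with the interval $I_{j,l}$ to every wave $u_i$ of frequency in $[j,j+1)$. After relabelling, we obtain functions $G_{j,l,i}$ with spectrum in $\Omega(I_{j,l})$ such that, for every $l$,
\[
\sum_ja_{j,l}\ge1\ \text{ on }D,\qquad\sum_{j,i}\|G_{j,l,i}\|_2^2\lesssim L\tau,
\]
where $a_{j,l}=\sum_i|G_{j,l,i}|^2$.

Let $M=2^{n+1}$. Let $\zeta_{j,l,i}$ be standard complex Gaussians. Let $Y_{j,l}$ be random variables with values in $[1,M]$ and $\PP(Y_{j,l}\ge t)=1/t$ for $1\le t\le M$. We take all of these to be independent. Put
\[
F_{j,l}=Y_{j,l}^{1/2}\sum_i\zeta_{j,l,i}G_{j,l,i},\qquad F=\sum_{j,l}F_{j,l}.
\]
Since $\E Y_{j,l}=1+\log M\lesssim n$, we have $\E\|F\|_2^2\lesssim nL^2\tau$. So, with probability at least $1/2$,
\begin{equation}\label{eq:energy}
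\|F\|_2^2=\sum_{j,l}\|F_{j,l}\|_2^2\lesssim n^3\tau .
\end{equation}

Fix $x\in D$. The sum $\sum_i\zeta_{j,l,i}G_{j,l,i}(x)$ is a complex Gaussian of variance $a_{j,l}(x)$. Hence, if $a_{j,l}(x)\ge1/M$, then
\[
\PP\big(|F_{j,l}(x)|\ge1\big)\ge\exp(-1)\min\{a_{j,l}(x),1\}.
\]
For fixed $l$, the indices $j$ with $a_{j,l}(x)<1/M$ contribute at most $1/2$ to $\sum_ja_{j,l}(x)$. By independence,
\[
\PP\big(|F_{j,l}(x)|<1\text{ for all }j,l\big)\le\exp\big(-\tfrac12\exp(-1)L\big)\le\exp(-d^2n).
\]

Let $D'$ be a maximal $2^{-dn}$-separated subset of $D$. It has $\lesssim2^{d^2n}$ points. For large $n$ there is therefore an outcome for which \eqref{eq:energy} holds and each point of $D'$ satisfies $|F_{j,l}|\ge1$ for some $j,l$. The annulus $\Omega(I_{j,l})$ has volume $\lesssim2^{n(d-1)}$, so
\[
\|\nabla F_{j,l}\|_\infty\lesssim2^{n(d+1)/2}n^{3/2}=o(2^{dn}).
\]
Thus each point of $D$ satisfies $|F_{j,l}|\ge1/2$ for some $j,l$. Finally, $F_{j,l}=S_bF-S_aF$, where $[a,b]=I_{j,l}$.
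\end{proof}

\subsection{Conclusion of the proof}

For (a), let $f\in H^s$ vanish on $B$. Then
\[
\iint_2^\infty|U_\rho f(x)|^2\,d\rho\,d\mu(x)\lesssim\int_2^\infty\rho^{2s}\|U_\rho f\|^2\,d\rho\lesssim\|f\|_{H^s}^2 .
\]
By Lemma \ref{lem:CS}, $S_Rf\to0$ at $\mu$-almost every point, and so at some point of $E$.

For (b), let $\cG_n$ be the closure in $C(\overline B)$ of the set of finite sums $\sum_i|u_i|^2$, where the $u_i$ are waves with frequencies in $[2^n,2^{n+1})$ and
\[
\sum_i\|u_i\|^2\le n^{-7}2^{-2sn}.
\]
This set is convex and contains $0$. It is compact by the Arzel\`a--Ascoli theorem. Apply Proposition \ref{prop:dich}. Alternative (i) is exactly the conclusion of (b). It remains to show that under alternative (ii), $E$ is an $s$-divergence set.

Let $\varphi_n$ be as in (ii) and put $D_n=\{\varphi_n\ge n^{-2}\}$. Every point of $E$ lies in infinitely many $D_n$. Approximate $\varphi_n$ within $n^{-2}/2$ by a finite sum as above, and multiply by $2n^2$. This shows that, for large $n$, Lemma \ref{lem:round} applies to $D_n$ with $\tau=2n^{-5}2^{-2sn}$. The resulting functions $F_n$ have essentially disjoint spectra, and $2^{2sn}\|F_n\|_2^2\lesssim n^{-2}$. Hence $F=\sum_nF_n$ belongs to $H^s$ and has spectrum in $\Omega$.

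Let $f$ be given by Lemma \ref{lem:prescribe}. Whenever $[a,b]\subset[j,j+\gamma]$ with $2^n\le j<2^{n+1}$, we have $S_bf-S_af=S_bF_n-S_aF_n$ everywhere. So for each $x\in E$ there are arbitrarily large $a<b$ with $|S_bf(x)-S_af(x)|\ge1/2$. Since $f$ vanishes on $B$, the proof of Theorem \ref{thm:main} is complete. \qed

\section{Proof of Theorem \ref{thm:borel}}\label{sec:borel}

Our measures will be infinite products of plane-wave weights in distinct directions. Products of this type were used by Kovalev, Maldonado and Wu \cite{KMW} to build singular measures with bounded projections. The way we play compact subsets against the whole set is related to the failure of the $1$-modulus to be continuous along increasing sequences, for which see \cite{HKMM}.

\subsection{Directions and weights}

We need directions whose orthogonal hyperplanes have neighbourhoods of bounded overlap.

\begin{lemma}\label{lem:cones}
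There are unit vectors $v_j$ and numbers $\beta_j\in(0,1)$, $j\ge1$, such that no point belongs to $d$ of the cones $\mathcal C_j=\{\xi\ne0:|\xi\cdot v_j|\le\beta_j|\xi|\}$.
\end{lemma}

\begin{proof}
Let $t_j=2^{-j}$, let $v_j$ be the unit vector parallel to $(1,t_j,\dots,t_j^{d-1})$, and let $\beta_j=\varepsilon t_j^{d-1}$. If $\xi\in\mathcal C_j$, then the polynomial $p(t)=\sum_i\xi_it^{i-1}$ satisfies $|p(t_j)|\le\sqrt d\,\beta_j|\xi|$. Suppose this holds for $d$ indices. Since $|t_j-t_i|\ge t_j/2$ for $i\ne j$, the Lagrange basis polynomial at the node $t_j$ has coefficients $\lesssim t_j^{1-d}$. Interpolation gives $|\xi|\lesssim\varepsilon|\xi|$, which is false for small $\varepsilon$.
\end{proof}

Partition the positive integers into infinite sets $J_k$, $k\ge3$, and write $k(j)=k$ for $j\in J_k$. Fix smooth, non-negative, $1$-periodic functions $\psi_0$ and $\psi_k$, $k\ge3$, of mean $1$, with
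\[
\spt\psi_0\subset\{t:\dist(t,\Z)\ge1/4\},\qquad\spt\psi_k\subset\{t:\dist(t,\Z)\le2^{-k}\}.
\]
Let $\Lambda_k=\sum_{m\in\Z}|\widehat{\psi_k}(m)|\ge1$. Fix also a smooth probability density $w_0$ supported in $\overline B(0,1/2)$.

A \emph{selection} is a sequence $\kappa=(\kappa_j)$ with $\kappa_j\in\{0,k(j)\}$. Given numbers $\rho_j\ge1$, it determines the weights
\[
w_j(x)=w_0(x)\prod_{i\le j}\psi_{\kappa_i}(\rho_i\,v_i\cdot x).
\]
The key point is that each factor affects only those waves whose spectrum meets a resonant set, and these sets have bounded overlap.

\begin{proposition}\label{prop:weights}
There are a constant $C_0\ge1$, numbers $\rho_j\ge1$ and Borel sets $\cA_j\subset\R^d$ with $\sum_j\mathbf 1_{\cA_j}\le d$ such that the following holds. For every selection and every $j\ge0$ we have $1/2\le\int w_j\le3/2$, and every wave \eqref{eq:wave} satisfies
\begin{equation}\label{eq:weighted}
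\int|u|^2w_j\,dx\le\int|g|^2W_j\,d\sigma_R,
\end{equation}
where
\[
W_j(\xi)=C_0(2-2^{-j})\prod_{i\le j:\ \xi\in\cA_i}\Lambda_{\kappa_i}.
\]
\end{proposition}

\begin{proof}
For $j=0$, the bound \eqref{eq:weighted} follows from \eqref{eq:schur} and Schur's test. Suppose that the first $j-1$ steps have been carried out. There are finitely many possibilities for $\kappa_1,\dots,\kappa_j$, and we make the choices below for all of them at once. Write $w=w_{j-1}$, $W=W_{j-1}$, $v=v_j$ and $c_m=\widehat{\psi_{\kappa_j}}(m)$. Note that $W$ is bounded.

First choose $M_j\ge1$ such that $\|W\|_\infty\sum_{|m|>M_j}|c_m|\le2^{-j-1}$. Next, using \eqref{eq:schur}, choose $L\ge1$ such that
\begin{equation}\label{eq:L}
\Lambda_{\kappa_j}\sup_{R,y}\int_{|\xi-y|>L}|\widehat w(\pm(\xi-y))|\,d\sigma_R(\xi)\le2^{-j-1}.
\end{equation}
Neither choice depends on $\rho=\rho_j$, which will be fixed last. Define
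\[
\cA_j=\bigcup_{0<|m|\le M_j}\big\{\xi:\big||\xi+m\rho v|-|\xi|\big|\le L\big\}.
\]

We have $\int|u|^2w_j=\sum_mc_mQ_m(u)$, where
\begin{align*}
Q_m(u)&=\int|u(x)|^2w(x)\,e(m\rho v\cdot x)\,dx\\
&=\iint g(\xi)\overline{g(\xi')}\,\widehat w(\xi'-\xi-m\rho v)\,d\sigma_R(\xi)\,d\sigma_R(\xi').
\end{align*}
By induction, $|Q_m(u)|\le\int|g|^2W\,d\sigma_R$ for all $m$. We use this for $m=0$ and for $|m|>M_j$. The latter terms contribute at most $2^{-j-1}\|u\|^2$.

Let $0<|m|\le M_j$. If $|\xi|=|\xi'|$ and $|\xi'-\xi-m\rho v|\le L$, then both $\xi$ and $\xi'$ belong to $\cA_j$. Let $u'$ be the wave with density $g\mathbf 1_{\cA_j}$. By \eqref{eq:L} and Schur's test,
\[
|Q_m(u)-Q_m(u')|\le2^{-j-1}\Lambda_{\kappa_j}^{-1}\|u\|^2 .
\]
Also $|Q_m(u')|\le\int_{\cA_j}|g|^2W\,d\sigma_R$. Adding up, we find
\[
\int|u|^2w_j\le\int|g|^2W\big(1+(\Lambda_{\kappa_j}-1)\mathbf 1_{\cA_j}\big)\,d\sigma_R+2^{-j}\|u\|^2\le\int|g|^2W_j\,d\sigma_R .
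\]

It remains to choose $\rho$. We require $\rho\ge2L/\beta_j$. Let $\xi\in\cA_j$, and let $\zeta=m\rho v$ be a corresponding vector. Then $|\zeta|\le2|\xi|+L$, so $|\xi|\ge\rho/4$. Moreover $|2\xi\cdot\zeta+|\zeta|^2|\le L(2|\xi|+L)$, so
\[
|\xi\cdot v|\le M_j\rho+L|\xi|/\rho\le M_j\rho+\beta_j|\xi|/2 .
\]
It follows that
\[
\cA_j\subset\mathcal C_j\cup\Omega\big([\rho_j/4,\ 2M_j\rho_j/\beta_j]\big).
\]
We take $\rho_j$ so large that this annulus is disjoint from the previous ones. By Lemma \ref{lem:cones}, this ensures $\sum_j\mathbf 1_{\cA_j}\le d$. Finally, we take $\rho_j$ so large that
\[
\Big|\int w_j-\int w\Big|\le\sum_{m\ne0}|c_m|\,|\widehat w(-m\rho_jv)|\le2^{-j-1}.\qedhere
\]
\end{proof}

\subsection{The set and its compact subsets}

For each $j$, consider the disjoint closed sets
\begin{align*}
\Sigma_j^0&=\{x:\dist(\rho_jv_j\cdot x,\Z)\ge1/4\},\\
\Sigma_j^1&=\{x:\dist(\rho_jv_j\cdot x,\Z)\le2^{-k(j)}\}.
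\end{align*}
Let $X$ be the set of $x\in\overline B(0,1/2)\cap\bigcap_j(\Sigma_j^0\cup\Sigma_j^1)$ such that
\[
x\in\Sigma_i^1\ \Longrightarrow\ x\in\Sigma_j^1\qquad\text{whenever }i<j\text{ and }k(i)=k(j).
\]
Then $X$ is compact, and each $X\cap\Sigma_j^1$ is relatively open in $X$. Hence
\[
E=X\cap\bigcap_{k\ge3}\ \bigcup_{j\in J_k}\Sigma_j^1
\]
is a $G_\delta$ set.

Let $K\subset E$ be compact, and fix $k$. The sets $X\cap\Sigma_j^1$, $j\in J_k$, form an increasing relatively open cover of $K$. So $K\subset\Sigma_j^1$ for some $j\in J_k$. The set $B\cap\Sigma_j^1$ lies in $\lesssim\rho_j$ slabs of half-thickness $\delta=2^{-k}/\rho_j$. The part of each slab in $B$ is covered by $\lesssim\delta^{2-d}$ tubes of width $\delta$. This gives a cover of $K$ with $\sum w(T)^{d-1}\lesssim2^{-k}$. As $k$ is arbitrary, $K$ is tube-null.

\subsection{Localisation on $E$}

Let $f\in L^2(\R^d)$ vanish on $B$. Since $\sum_j\int_{\cA_j}|\widehat f|^2\le d\|f\|_2^2$, we can choose integers $n_k$ with
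\[
\Lambda_k^d\sum_{j\in J_k,\ j\ge n_k}\int_{\cA_j}|\widehat f|^2\le2^{-k}.
\]
For $j\in J_k$, put $\kappa_j=k$ if $j\ge n_k$, and $\kappa_j=0$ otherwise. Let $\mu$ be a weak$^*$ accumulation point of the corresponding measures $w_j\,dx$. It has mass at least $1/2$. Its support lies in $\overline B(0,1/2)$, in $\Sigma_j^0$ when $\kappa_j=0$, and in $\Sigma_j^1$ when $\kappa_j\ne0$. Hence $\spt\mu\subset E$.

The product defining $W_j(\xi)$ has at most $d$ factors. So, for all $j$,
\[
W_j\le W_\infty:=2C_0\Big(\Lambda_0^d+\sum_{i:\ \kappa_i\ne0}\Lambda_{\kappa_i}^d\mathbf 1_{\cA_i}\Big).
\]
Waves are continuous, so we may pass to the limit in \eqref{eq:weighted}. This gives
\[
\iint_0^\infty|U_\rho f(x)|^2\,d\rho\,d\mu(x)\le\int|\widehat f|^2W_\infty\,d\xi\le2C_0\big(\Lambda_0^d\|f\|_2^2+1\big).
\]
By Lemma \ref{lem:CS}, $S_Rf\to0$ at $\mu$-almost every point. Thus $E$ is not a divergence set. By \cite[Theorem 4]{CSV}, it is not tube-null. \qed

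\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

\subsection{The random sets}

We recall the construction of \cite{SS}. Start with $A_0=[0,1]^d$. The set $A_n$ is a union of $P_n$ dyadic cubes of side $2^{-n}$, where $P_n$ is deterministic and comparable to $1/h(2^{-n})$. At each step, according to a fixed schedule, one of two things happens. Either $A_{n+1}=A_n$, or each cube of $A_n$ is replaced by one of its $2^d$ children, chosen uniformly and independently. Let $A=\bigcap_nA_n$. Let $\mu_n$ be normalized Lebesgue measure on $A_n$, which we identify with its density.

We use the following facts from \cite[Sections 2 and 3]{SS}.
\begin{enumerate}
\item[(F1)] The measures $\mu_n$ converge weakly to a probability measure $\mu$ comparable to $\cH^h|_A$.
\item[(F2)] The numbers $\theta_n=2^{n(d-1)}/P_n$ satisfy $\sum_n\sqrt{n\theta_n}<\infty$. This is the discrete form of \eqref{eq:gauge}.
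\item[(F3)] Almost surely, $Y=\sup_n\sup_\ell\int_\ell\mu_n\,d\cH^1<\infty$, where $\ell$ ranges over all lines.
\end{enumerate}
We will show that $\sup_{R\ge2}\cN_R(\mu)<\infty$ almost surely. Theorem \ref{thm:dim} then follows from Lemma \ref{lem:CS}, as in the proof of Theorem \ref{thm:main}(a).

\subsection{Reduction to matrices}

For an integer $j\ge0$, let
\[
\Gamma_j=\{\eta\in\tfrac12\Z^d:j\le|\eta|<j+1\}.
\]
Let $V_j$ be the space of polynomials $F=\sum_{\eta\in\Gamma_j}c_\eta e(\eta\cdot x)$, with $\|F\|^2=\sum|c_\eta|^2$. A ball of radius $r\ge1$ contains $\lesssim r^{d-1}$ points of $\Gamma_j$. For a measure $\nu$ on $[0,1]^d$, let $\mathsf T_j(\nu)$ be the positive operator on $V_j$ with quadratic form $\int|F|^2\,d\nu$. Denote its norm by $K_j(\nu)$.

\begin{lemma}\label{lem:periodize}
For every $R\ge2$ we have $\cN_R(\nu)\lesssim\sup_jK_j(\nu)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty((-1/2,3/2)^d)$ with $\chi=1$ on $[0,1]^d$. Expand $\chi u$ in a Fourier series of period $2$. On $[0,1]^d$ this gives $u=\sum_jF_j$ with $F_j\in V_j$, and the coefficients are $c_\eta=2^{-d}\int\widehat\chi(\eta-\xi)g(\xi)\,d\sigma_R(\xi)$. For $\eta\in\Gamma_j$ and $|\xi|=R$,
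\[
|\widehat\chi(\eta-\xi)|\lesssim(1+|j-R|)^{-2}(1+|\eta-\xi|)^{-d-1}.
\]
Schur's test yields $\|F_j\|\lesssim(1+|j-R|)^{-2}\|u\|$. Now use the triangle inequality in $L^2(\nu)$.
\end{proof}

The next lemma collects two standard facts. The second expresses that waves of frequency at least $\delta^{-2}$ follow tubes of width $\delta$.

\begin{lemma}\label{lem:tubes}
Let $\delta=2^{-n}$, where $n\ge0$.
\begin{enumerate}
\item[(i)] If $Q$ is a cube of side $\delta$, then $\int_Q|F|^2\lesssim\delta\|F\|^2$ for all $j$ and all $F\in V_j$.
\item[(ii)] If $j\ge\delta^{-2}$, then $K_j(\mu_n)\lesssim Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $[-1,1]^d$ and $\spt\widehat\phi\subset B$. Let $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$.

For (i), majorize $\mathbf 1_Q$ by a translate of $\delta^d\phi_\delta$. The matrix of the resulting quadratic form has entries $\lesssim\delta^d$, and each row has $\lesssim\delta^{1-d}$ non-zero entries. Apply Schur's test.

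For (ii), note that $\mu_n\le\mu_n*\phi_\delta$ almost everywhere, because $\mu_n$ is constant on dyadic cubes of side $\delta$. Write $F=\sum_\tau F_\tau$, by splitting the frequencies according to a grid of cubes $\tau$ of side $1/\delta$. The spectrum of $\mu_n*\phi_\delta$ lies in $B(0,1/\delta)$. So only neighbouring cubes interact, and
\[
\int|F|^2\mu_n\lesssim\sum_\tau\int|F_\tau|^2\,(\mu_n*\phi_\delta).
\]
It therefore suffices to show that $\int|F_\tau(x)|^2\mu_n(x-z)\,dx\lesssim Y\|F_\tau\|^2$, uniformly in $z$.

Fix $\eta_0\in\tau\cap\Gamma_j$ and put $v=\eta_0/|\eta_0|$. For $\eta\in\tau\cap\Gamma_j$,
\[
|(\eta-\eta_0)\cdot v|=\frac{\big||\eta|^2-|\eta_0|^2-|\eta-\eta_0|^2\big|}{2|\eta_0|}\le\frac{2j+1+d\delta^{-2}}{2j}\lesssim1 .
\]
Let $G(x)=e(-\eta_0\cdot x)F_\tau(x)$. Enclose $z+[0,1]^d$ in a cylinder $Z$ of bounded size with axis parallel to $v$. On each segment of $Z$ parallel to the axis, $\sup|G|^2$ is bounded by a constant times the integral of $|G|^2+|\partial_vG|^2$. By (F3) and Parseval's identity,
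\[
\int|F_\tau(x)|^2\mu_n(x-z)\,dx\lesssim Y\int_Z\big(|G|^2+|\partial_vG|^2\big)\lesssim Y\|F_\tau\|^2.\qedhere
\]
\end{proof}

\subsection{The martingale estimate}

Fix $n\ge1$ and $j<4^{n+1}$, and condition on $A_n$. For each cube $Q$ of $A_n$, let $Z_Q=\mathsf T_j(\mu_{n+1}|_Q)$. These operators are positive and independent, and $\E Z_Q=\mathsf T_j(\mu_n|_Q)$. The density $\mu_{n+1}$ is $\lesssim2^{nd}/P_n$. So Lemma \ref{lem:tubes}(i) gives $\|Z_Q\|\le b$, with $b\lesssim\theta_n$. Consequently, in the operator order,
\[
\sum_Q\E(Z_Q-\E Z_Q)^2\le\sum_Q\E Z_Q^2\le b\,\mathsf T_j(\mu_n).
\]
Since $\dim V_j\lesssim4^{n(d-1)}$, Lemma \ref{lem:bernstein} gives a constant $C$ such that
\begin{equation}\label{eq:step}
K_j(\mu_{n+1})\le K_j(\mu_n)+C\sqrt{n\theta_nK_j(\mu_n)}+Cn\theta_n
\end{equation}
outside an event of probability $\lesssim4^{n(d-1)}\exp(-3dn)$. These probabilities are summable over all $n$ and all $j<4^{n+1}$. By the Borel--Cantelli lemma, almost surely there is $n_0$ such that \eqref{eq:step} holds whenever $n\ge n_0$ and $j<4^{n+1}$. For such $n$ and $j$,
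\begin{equation}\label{eq:root}
\sqrt{K_j(\mu_{n+1})}\le\sqrt{K_j(\mu_n)}+C'\sqrt{n\theta_n}.
\end{equation}

If $j<4^{n_0}$, then trivially $K_j(\mu)\le\dim V_j\lesssim4^{n_0(d-1)}$. Otherwise, let $m\ge n_0$ be such that $4^m\le j<4^{m+1}$. Lemma \ref{lem:tubes}(ii) gives $K_j(\mu_m)\lesssim Y$. Summing \eqref{eq:root} over $n\ge m$ and using (F1), we obtain
\[
\sqrt{K_j(\mu)}\lesssim\sqrt Y+\sum_n\sqrt{n\theta_n}.
\]
By (F2) and (F3), the right-hand side is finite, and it does not depend on $j$. In view of Lemma \ref{lem:periodize}, Theorem \ref{thm:dim} is proved. \qed

\section{Remarks and further results}\label{sec:rems}

\subsection{A Frostman lemma for tube dimension}

Following \cite{PSSW}, where the planar case is considered, define the \emph{tube dimension} $\dim_{\rm T}E$ as the infimum of those $t>0$ for which $E$ has tube covers with $\sum_iw(T_i)^t$ arbitrarily small. Corollary \ref{cor:nomeasure} says that the exact converse of the mass distribution principle is false. It does hold up to a logarithm.

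\begin{proposition}\label{prop:tubes}
Let $E\subset B$ be analytic and let $0<t\le d-1$. Then either $E$ has tube covers with $\sum_iw(T_i)^t$ arbitrarily small, or there is $\mu\in\cP(E)$ such that
\[
\mu(T)\lesssim w(T)^t\,|\log w(T)|^5\qquad\text{whenever }w(T)\le1/2 .
\]
Consequently, for non-empty $E$,
\[
\dim_{\rm T}E=\sup\{t\ge0:\text{some }\mu\in\cP(E)\text{ has }\mu(T)\lesssim w(T)^t\text{ for all }T\}.
\]
\end{proposition}

\begin{proof}
For a line $\ell$, let $\phi_{\ell,n}(x)=\min\{1,\max\{0,2-2^n\dist(x,\ell)\}\}$. Let $\cG_n$ be the closed convex hull in $C(\overline B)$ of $0$ and the functions $n^{-5}2^{tn}\phi_{\ell,n}$. Alternative (i) of Proposition \ref{prop:dich} gives the required measure.

Under alternative (ii), each point of $E$ lies in infinitely many of the sets $D_n=\{\varphi_n\ge n^{-2}\}$. Approximate $\varphi_n$ by a finite convex combination. This produces a random line which, for each $x\in D_n$, passes within $2^{1-n}$ of $x$ with probability at least $p_n=n^32^{-tn}/2$. Take $\lceil Cn/p_n\rceil$ independent copies of this line, with $C$ large. With positive probability, every point of a $2^{-n}$-net of $D_n$ is within $2^{1-n}$ of one of them. Thus $D_n$ is covered by tubes of width $2^{2-n}$ with $\sum w(T)^t\lesssim n^{-2}+2^{-tn}$. Summing over $n\ge n_0$ gives the required covers of $E$.

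The last claim follows from this and the mass distribution principle.
\end{proof}

\subsection{Divergence on the Sierpi\'nski carpet}

Let $K\subset B$ be a homothetic copy of a proper closed $\times N$-invariant subset of $[0,1]^d$. It is shown in \cite{PSSW} that, for some $c<1$, the set $K$ can be covered by $r_i$-neighbourhoods of hyperplanes with $\sum r_i^c$ arbitrarily small. So every $\mu\in\cP(K)$ satisfies $\mu(T)\gtrsim r^{c+d-2}$ for some tubes $T$ of arbitrarily small width $r$. Testing on a Knapp wave of frequency $R=r^{-2}$ adapted to $T$, we get
\[
\cN_R(\mu)\gtrsim r^{1-d}\mu(T)\gtrsim R^{(1-c)/2}.
\]
By Theorem \ref{thm:main}(b), $K$ is an $s$-divergence set for every $s<(1-c)/4$. Thus the Sierpi\'nski carpet has a positive critical exponent, whose value is given by the variational formula of Corollary \ref{cor:critical}.

\subsection{Compact sets at the endpoint}

The proof of Theorem \ref{thm:borel} uses non-compactness in an essential way. For a compact set, the separation argument of Section \ref{sec:dich} shows that the absence of a measure with $\mu(T)\lesssim w(T)^{d-1}$ is equivalent to the existence of arbitrarily cheap \emph{fractional} covers by tubes. We do not know whether such a set must be tube-null. The obstacle is the logarithm lost in rounding, which also occurs in Lemma \ref{lem:round}.

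\end{document}
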